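\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[No equilibrium of well-separated bodies]{Non-existence of equilibria of well-separated bodies via positive mass rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static $n$-body problem asks for a proof that, in General Relativity, $n\geq2$ suitably separated bodies cannot remain at rest. We prove this for bodies of comparable positive masses that are far apart relative to their size. No symmetry is assumed, the bodies may contain any matter as well as black holes, and the required distance does not depend on $n$. The same holds for rotating bodies in stationary spacetimes if either the redshift or the number of bodies is bounded. The proof applies the positive mass theorem to two conformal metrics.

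As an application, the theorem of Cederbaum and Galloway on bodies surrounded by photon spheres is shown to persist, for comparable masses, when the photon spheres are only approximate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
One spherical body of mass $m>0$ at rest generates the Schwarzschild spacetime, which in isotropic coordinates is
\begin{align}\label{schwarz}
-\overline N^{2}dt^{2}+\overline g,\qquad \overline g=\Big(1+\frac{m}{2|x|}\Big)^{4}\delta,\qquad \overline N=\frac{2|x|-m}{2|x|+m}.
\end{align}
Two or more bodies should fall towards each other. In Newton's theory this is elementary as soon as a plane separates them. The conjecture that suitably separated bodies cannot be in equilibrium in General Relativity is known as the \emph{static $n$-body problem} \cite{BS} or, if the bodies may rotate, as the \emph{stationary $n$-body problem} \cite{Beig}. Some separation is needed, since Andersson and Schmidt \cite{AS} constructed static configurations in which one elastic body sits in a hollow of another.

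The known results for material bodies require special structure. M\"uller zum Hagen \cite{MzH2} assumed axial symmetry. Beig and Schoen \cite{BS} assumed that a complete non-compact totally geodesic surface avoids the bodies, as happens under a reflection symmetry. This was extended to certain rotating configurations in \cite{BGS}. Masood-ul-Alam \cite{MuA} treated perfect fluids with an equation of state. Cederbaum and Galloway \cite{CG} allowed arbitrary matter, provided each body is surrounded by a photon sphere. A totally geodesic surface and a photon sphere both satisfy overdetermined equations, so neither can be expected to exist just because the bodies are far apart.

More is known when only black holes are present. The static case is due to Bunting and Masood-ul-Alam \cite{BM}. The axisymmetric and the analytic stationary cases were recently settled in \cite{HKWX,HLZ}, and spacetimes that are globally close to Kerr--Newman are treated in \cite{WY}. For smooth spacetimes without symmetry, the question of several rotating black holes is raised as open in \cite{HLLZ}.

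Here we rule out equilibrium when ``separated'' has its everyday meaning: each body is surrounded by an empty region much larger than itself. More precisely, we call the bodies \emph{$(L,C)$-separated} if they are surrounded by disjoint vacuum shells $\{r\leq|x|\leq Cr\}$ on which the spatial metric is Euclidean and the lapse $N$ is constant \emph{up to a factor $L$}, and if each has locally measured mass at least $r/L$; see Definition \ref{def:sep}. The number $L$ may be arbitrarily large. We assume nothing about derivatives of the metric on the shells, and nothing about what lies inside them.

Section \ref{sec:setup} contains the definitions and some tools. Section \ref{sec:proof} proves the following theorem.

{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
For every $L\geq1$ there is $C=C(L)$ such that there is no asymptotically flat stationary vacuum exterior of $n\geq2$ bodies which are $(L,C)$-separated and for which at least one of the following holds:
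\[
\text{\rm(a) the exterior is static;}\qquad \text{\rm(b) } L^{-1}\leq N\leq L\text{ \rm in the exterior;}\qquad \text{\rm(c) } n\leq L.
\]
\end{theorem}
\addtocounter{theorem}{-1}}

For example, suppose a stationary asymptotically flat spacetime is vacuum outside $n\geq2$ disjoint balls $B_r(x_i)\subset\R^3$, with $L^{-2}\delta\leq g\leq L^2\delta$ and $L^{-1}\leq N\leq L$ there. If each ball has Komar mass at least $r/L$, then two of the centers are at distance at most $2C(L^2)\,r$, however many balls there are.

\begin{remark}
In cases (a) and (b) the constant does not depend on $n$, and this takes the theorem beyond the weak field regime. Sufficiently many bodies produce a strong field however far apart they are. Moreover, the infinite periodic chains of static black holes in \cite{Myers,KN} are in equilibrium at arbitrarily large spacing, so the obstruction has to be global.
\end{remark}

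\begin{remark}
The constant $C(L)$ comes from a compactness argument and is not explicit. Through $L$, it depends on the compactness of the bodies and on the ratios of their masses. We do not obtain an analog of the sharp Newtonian criterion of separation by a plane, and we do not know whether (b) and (c) can both be dropped for rotating bodies.
\end{remark}

The proof starts from the fact that $\big(\frac{1+\overline N}{2}\big)^4\overline g=\delta$ in \eqref{schwarz}. In any static vacuum exterior, the same conformal change produces a scalar flat metric of zero mass \cite{BM}. Simon \cite{Simon} used the positive mass theorem for this metric as a substitute for the virial theorem for fluids. We show that, in such a metric, a body of mass $m_i$ lying in a weak potential $-V_i$ of the other bodies retains a \emph{positive} mass of about $m_iV_i/2$, which is its share of the Newtonian binding energy. Each body can then be replaced by a Euclidean convex set, in contradiction with the positive mass theorem. Replacing the bodies by model pieces before invoking this theorem is the strategy of \cite{CG}. To prove that $V_i>0$, we adapt Schoen's argument \cite{Schoen} for the sign of the regular part of a Green's function.

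In Section \ref{sec:photon} we deduce a counterpart of \cite[Theorem 4.1]{CG} whose hypothesis is open in the $C^0$-topology and involves no distances:

{\renewcommand{\thetheorem}{\ref{thm:photon}}
\begin{theorem}
For every $L\geq1$ there is $\eta>0$ such that there is no static vacuum exterior of $n\geq2$ bodies that are surrounded by $(L,\eta)$-approximate photon spheres.
\end{theorem}
\addtocounter{theorem}{-1}}

\section{Setup and definitions}\label{sec:setup}
Only the vacuum region outside the bodies enters our arguments. Matter, horizons and ergoregions are regarded as parts of the bodies.

\begin{definition}[Stationary vacuum exteriors]\label{def:ext}
Let $M$ be a connected oriented $3$-manifold which is the union of a compact set and one end, diffeomorphic to the complement of a ball in $\R^3$. Let $\Sigma_1,\dots,\Sigma_n$ be the components of its compact boundary. An \emph{(asymptotically flat) stationary vacuum exterior of $n$ bodies} is a Ricci flat metric
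\begin{align}
\mathfrak g=-N^2(dt+A)^2+g
\end{align}
on $\R\times M$. Here the function $N>0$, the $1$-form $A$ and the Riemannian metric $g$ are smooth on $M$, and $N-1$, $A$, $g-\delta$ are $O_2(|x|^{-q})$ in the end for some $q>1/2$. The exterior is \emph{static} if $A=0$. If it is not static, we require $H^1(M;\R)=0$.
\end{definition}

Put $\gamma:=N^2g$, $U:=\log N$ and $\tau:=\frac12N^2*_\gamma dA$. With respect to $\gamma$, the vacuum equations are \cite[Chapter 18]{Exact}
\begin{align}\label{field}
\Ric=2\,dU\otimes dU+2\,\tau\otimes\tau,\qquad \Delta U=-2|\tau|^2,\qquad 2N^2\tau=d\omega.
\end{align}
We normalize the twist potential $\omega$ to vanish at infinity. The map $\Phi:=(\omega,N^2)$ is harmonic into the upper half plane with its metric of curvature $-4$, and $|d\Phi|^2=|dU|^2+|\tau|^2$. Set
\begin{align}\label{defF}
\cL f:=N^4\diver(N^{-4}\nabla f)=\Delta f-4\langle dU,df\rangle,\qquad F:=\tfrac14\big(1-N^4-\omega^2\big).
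\end{align}
Since $N^{-4}d\omega=*dA$, we have $\cL\omega=0$. Hence $\cL\omega^2=8N^4|\tau|^2=-\cL N^4$, and so $\cL F=0$. For a closed surface $S$ homologous to $\Sigma_i$, with unit normal $\nu$ pointing away from the body,
\begin{align}\label{flux}
\int_SN^{-4}\nu(\omega)=0,\qquad m_i:=-\frac1{4\pi}\int_SN^{-4}\nu(F)=\frac1{4\pi}\int_S\big(\nu(U)+\omega N^{-2}\tau(\nu)\big).
\end{align}
The number $m_i$ is the \emph{Komar mass} of the $i$-th body. It does not depend on $S$, and it does not change if a constant is added to $\omega$.

\subsection{Notation and conventions}
Norms, distances and derivatives refer to $\gamma$ unless stated otherwise. The Euclidean unit sphere has mean curvature $H=2$ for the outward normal. Convergence of metrics and tensors means $C^\infty$-convergence on compact sets. The letter $c$ denotes positive constants that depend at most on $L$.

If $u$ is a positive function of one variable and $v:=u'/u$, then \eqref{field} gives the following curvatures for $\widetilde g=u(U)^4\gamma$:
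\begin{align}\label{confRic}
\Ric_{\widetilde g}&=-2v\nabla^2U+(2-2v'+4v^2)\,dU\otimes dU-(2v'+4v^2)|dU|^2\gamma\\
\nonumber&\qquad+2\,\tau\otimes\tau+4v|\tau|^2\gamma,\\
\label{confR}
u^4\Scal_{\widetilde g}&=(2-8v'-8v^2)|dU|^2+(2+16v)|\tau|^2.
\end{align}

\subsection{Definition of separated bodies}
\begin{definition}[Separated bodies]\label{def:sep}
The bodies are \emph{$(L,C)$-separated} if there are $r>0$ and pairwise disjoint collars $\cA_i\subset M$ of the $\Sigma_i$, with coordinates $x:\cA_i\to\{r\leq|x|\leq Cr\}$ in which $\Sigma_i=\{|x|=r\}$, such that
\begin{align}\label{sep}
L^{-2}\delta\leq g\leq L^2\delta\ \text{ and }\ N\geq\frac{N_i}{L}\ \text{ on }\cA_i,\qquad \frac{m_i}{N_i}\geq\frac rL,
\end{align}
where $N_i:=\max_{\cA_i}N$.
\end{definition}

\begin{remark}
The quotient $m_i/N_i$ is the Komar mass for the Killing field normalized on $\cA_i$. Thus \eqref{sep} is a condition on each shell by itself, and it is invariant under rescaling $t$. The region $\{r\geq3m\}$ of a Kerr black hole satisfies it with a universal $L$ and every $C$.
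\end{remark}

\subsection{Properties of stationary vacuum exteriors}
The first estimate below goes back to Anderson \cite{Anderson}.

\begin{lemma}\label{lem:int}
Let $p\in M$ and $0<s\leq\dist(p,\partial M)$.
\begin{enumerate}
\item[(i)] $|d\Phi|(p)\leq c/s$, and all covariant derivatives of $dU$, $\tau$ and the curvature obey the corresponding scale invariant bounds at $p$.
\item[(ii)] If $f>0$ and $\cL f=0$ on $B_s(p)$, then $|df|(p)\leq cf(p)/s$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] On a closed domain in $M$ with non-empty compact boundary, $N|d\Phi|=|d\Phi|_g$ attains its maximum on the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P:=dU\otimes dU+\tau\otimes\tau$, so that $|P|\leq|d\Phi|^2$. The Bochner formula for harmonic maps gives
\[
\tfrac12\Delta|d\Phi|^2=|\nabla d\Phi|^2+2|P|^2+4\big(|d\Phi|^4-|P|^2\big)\geq|\nabla d\Phi|^2+2|d\Phi|^4 .
\]
As $\Ric\geq0$, Laplacian comparison and the maximum principle for $(s^2-\dist(p,\cdot)^2)^2|d\Phi|^2$ yield $|d\Phi|\leq c/s$ on $B_{s/2}(p)$. By \eqref{field}, the curvature is at most $c/s^2$ there. Pull the solution back by $\exp_p$ to a ball of radius $s/c$, and normalize it so that $N(p)=1$ and $\omega(p)=0$. In harmonic coordinates the system for $(\gamma,U,\omega)$ is elliptic. Schauder estimates give (i), and together with Harnack's inequality they give (ii).

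Where $d\Phi\neq0$, Kato's inequality gives $\Delta\log|d\Phi|\geq2|d\Phi|^2-\big|d\log|d\Phi|\big|^2$. Thus $Q:=\log(N|d\Phi|)$ satisfies
\[
\Delta Q\geq2|dU|^2-|dQ-dU|^2\geq\langle dQ,2dU-dQ\rangle .
\]
Since $N|d\Phi|\to0$ at infinity, (iii) follows from the strong maximum principle.
\end{proof}

By (i), a sequence of solutions subconverges in the smooth Cheeger--Gromov sense on regions that do not collapse and stay away from $\partial M$.

\subsection{The positive mass theorem and convex spheres}
We use the following form of the positive mass theorem, due to Miao \cite[Theorem 1]{Miao}. His smoothing is local near the corner, so the corner may be any closed two-sided surface; see also \cite{LL}.

\begin{theorem}[Positive mass theorem with corners]\label{thm:PMT}
Let a complete oriented Riemannian $3$-manifold with one asymptotically flat end be obtained by gluing finitely many smooth pieces isometrically along compact boundary components. Suppose that the pieces have non-negative, integrable scalar curvature. Suppose also that there is at least one gluing surface, and that along each of them the outward mean curvatures of the two adjacent pieces have positive sum. Then the ADM mass is strictly positive.
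\end{theorem}

A $2$-sphere $T$ of Gau\ss{} curvature $K>0$ is isometric to the boundary of a convex body in $\R^3$. The mean curvature $H_0$ of that boundary satisfies
\begin{align}\label{weyl}
4K\leq H_0^2\leq\max_T\big(4K-K^{-1}\Delta_TK\big),
\end{align}
the upper bound being Weyl's estimate; see \cite[Chapter 9]{HH}. The next lemma compares $H$ with $H_0$ when the curvature is to leading order that of a Schwarzschild metric of small mass $\mu$.

\begin{lemma}\label{lem:sphere}
Let $g_k\to\delta$ on $\{\frac12<|y|<2\}$, and suppose that $\mu_k^{-1}\Ric_{g_k}\to-\nabla^2|y|^{-1}$ for some numbers $\mu_k\neq0$. Then, along a subsequence, there are spheres $T_k$ converging smoothly to $\{|y|=1\}$ which, with respect to $g_k$, satisfy
\[
K>0,\qquad H_0-H=2\mu_k+o(\mu_k).
\]
\end{lemma}

\begin{proof}
Note that $\mu_k\to0$ and that the curvature of $g_k$ is $O(\mu_k)$ with all derivatives. Cover the unit sphere by finitely many small balls with simply connected union. On each ball take $g_k$-normal coordinates, translated and rotated so that they converge to $y$. In them, $g_k=\delta+O(\mu_k)$ with all derivatives. By the transformation law for Christoffel symbols, each transition map is a Euclidean motion up to $O(\mu_k)$.

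Compose the charts with motions so that these transition motions become the identity along a spanning tree of the nerve of the cover. The nerve is simply connected and the cocycle relations hold up to $O(\mu_k)$. Hence all the charts now agree up to $O(\mu_k)$. A partition of unity patches them to one chart near the unit sphere, again called $y$, in which $g_k=\delta+\mu_ke_k$ with $e_k$ bounded in every $C^j$.

Along a subsequence, $e_k\to e$. The tensor $e-2|y|^{-1}\delta$ has vanishing linearized Ricci tensor, and hence vanishing linearized curvature. By Saint-Venant's theorem it is the Lie derivative of $\delta$ along a vector field $Y$. After pulling back by $\mathrm{id}-\mu_kY$ we have $g_k=(1+2\mu_k/|y|)\delta+o(\mu_k)$ in every $C^j$. On the unit sphere of these coordinates,
\[
K=1-2\mu_k+o(\mu_k),\qquad \Delta_TK=o(\mu_k),\qquad H=2-4\mu_k+o(\mu_k).
\]
By \eqref{weyl}, $H_0=2-2\mu_k+o(\mu_k)$.
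\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{theorem}\label{thm:main}
For every $L\geq1$ there is $C=C(L)$ such that there is no asymptotically flat stationary vacuum exterior of $n\geq2$ bodies which are $(L,C)$-separated and for which at least one of the following holds:
\[
\text{\rm(a) the exterior is static;}\qquad \text{\rm(b) } L^{-1}\leq N\leq L\text{ \rm in the exterior;}\qquad \text{\rm(c) } n\leq L.
\]
\end{theorem}

Suppose this is false for some $L$. Then there is a sequence of counterexamples with $C=C_k\to\infty$. We may assume that $r=1$ and that all of them satisfy the same one of (a), (b), (c). We suppress the index $k$ and take it to be large. The symbol $o(1)$ refers to $k\to\infty$ and is uniform over all bodies. To prove that a statement holds uniformly over the bodies, it suffices to select an arbitrary body $i=i_k$ along an arbitrary subsequence and to prove the statement along a further subsequence. We will do so without further comment.

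The proof has four steps. Step 1 shows that at a certain distance from each body the field is that of a monopole. Step 2 shows that the twist is negligible in the whole region outside these distances, and bounds the potential from below. Step 3 proves that every body lies in a potential well created by the others; this uses the positive mass theorem for the first time. In Step 4 we pass to a conformal metric of zero mass, fill in the bodies, and reach a contradiction.

\subsection*{Step 1: The field near a body}
Set
\[
\ell:=\log C,\qquad \ell_i:=N_i\,\ell,\qquad \eps_i:=m_i/\ell_i .
\]

\begin{lemma}\label{lem:near}
We have $1/(L\ell)\leq\eps_i\leq c/\ell$. There are constants $U_i$, and coordinates $y$ on parts of $\cA_i$ whose ranges exhaust $\R^3\setminus\{0\}$ and whose coordinate spheres enclose $\Sigma_i$, such that
\begin{align}\label{near}
\ell_i^{-2}\gamma\to\delta,\qquad \frac{U-U_i}{\eps_i}\to-\frac1{|y|},\qquad \frac{\tau}{\eps_i}\to0 .
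\end{align}
\end{lemma}

\begin{proof}
The statement is invariant under rescaling $t$ and under adding a constant to $\omega$. So in this proof we may assume that $N_i=1$ and that $\omega$ vanishes at a point with $|x|=2$. By \eqref{sep} and Lemma \ref{lem:int}(i), $|d\Phi|\leq c/|x|$ for $2\leq|x|\leq C/2$, and hence $|\omega|\leq c\log|x|$ there. Evaluating \eqref{flux} on $\{|x|=2\}$ gives $m_i\leq c$, which proves the bounds on $\eps_i$.

Let $f$ be $\omega$ or $N^4+\omega^2$. In the coordinates $x$, the equation $\cL f=0$ has the form $\partial_a(a^{ab}\partial_bf)=0$, with ellipticity constants depending only on $L$. Extend $a^{ab}$ to $\R^3$ by $\delta^{ab}$. Let $\zeta$ be a cutoff function that vanishes for $|x|\leq2$ and equals $1$ for $|x|\geq3$. Then
\[
\partial_a\big(a^{ab}\partial_b(\zeta f)\big)=\partial_a(a^{ab}f\partial_b\zeta)+a^{ab}\partial_a\zeta\,\partial_bf\qquad\text{on }\{|x|<C/2\}.
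\]
The data on the right are bounded by $c$ and supported in $\{|x|\leq3\}$. By the Green's function bounds of \cite{LSW}, the decaying solution $f_1$ on $\R^3$ with these data satisfies $|f_1|\leq c/(1+|x|)$. The difference $f_2:=\zeta f-f_1$ solves the homogeneous equation on $\{|x|<C/2\}$ and is bounded by $c\ell^2$. De Giorgi's estimate \cite[Theorem 8.22]{GT} gives $|f_2-f_2(0)|\leq c\ell^2(|x|/C)^\alpha$ with $\alpha=\alpha(L)>0$, and this is less than $1/|x|$ for $|x|\leq\ell^2$. Hence there are constants $U_i$, $\omega_i$ with
\begin{align}\label{decay}
|U-U_i|+|\omega-\omega_i|\leq c/|x|\qquad\text{for }3\leq|x|\leq\ell^2 .
\end{align}

By \eqref{sep} and Lemma \ref{lem:int}(i), the shells $(\cA_i,\ell^{-2}\gamma)$, based at points with $|x|=\ell$, subconverge to a manifold $X$. The maps $x/\ell$ subconverge to a bi-Lipschitz homeomorphism $X\to\R^3\setminus\{0\}$. By \eqref{decay} and Schauder estimates for $\cL$, the functions $\ell(U-U_i)$ and $\ell(\omega-\omega_i)$ subconverge as well. By \eqref{field} and $\cL\omega=0$, their limits are harmonic and $X$ is flat.

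The manifold $X$ is simply connected, and its metric completion has one additional point $o$. Consider the developing map $X\to\R^3$, normalized so that $o\mapsto0$. It takes shortest paths from $o$ to straight segments, so its norm is $\dist(o,\cdot)$. It is therefore a proper local isometry to $\R^3\setminus\{0\}$, hence an isometry. This provides the coordinates $y$. The two harmonic limits are bounded by $c/|y|$, so they are multiples of $1/|y|$. By \eqref{flux}, the coefficients are $-\lim m_i$ and $0$.
\end{proof}

We now return to the normalization at infinity. Let $S_i:=\{|y|=1\}\subset\cA_i$, and let $M_0$ be the closed connected region outside all the $S_i$. The normal $\nu$ points into $M_0$. By \eqref{near}, on each $S_i$ we have
\begin{align}\label{bdry}
\nu(U)>0,\qquad |\tau|=o(1)\,\nu(U),\qquad \osc_{S_i}\omega=o(1)N^2,\qquad N|d\Phi|\leq c/\ell^2 .
\end{align}

\subsection*{Step 2: Controlling the twist and the potential}
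\begin{lemma}\label{lem:twist}
On $M_0$ we have $F>0$ and $|\omega|=o(1)F$. In particular, $U<0$.
\end{lemma}

\begin{proof}
We first show that $\sup_{M_0}|\omega|\to0$. In case (a), $\omega=0$.

In case (b), fix $\eta>0$ with $5\eta L^3\leq1$ and let $f:=\pm\omega+\eta N^5$. From $df=\pm2N^2\tau+5\eta N^5dU$ we get $2|\tau|^2\leq N^{-4}|df|^2+|dU|^2$. Therefore
\[
\cL f=5\eta N^5\big(|dU|^2-2|\tau|^2\big)\geq-5\eta N|df|^2,
\]
and $f$ obeys the strong maximum principle. By \eqref{bdry} and $N\geq1/L$, we have $\nu(f)>0$ on $\partial M_0$. So $f$ is at most its limit $\eta$ at infinity, and $|\omega|\leq\eta$.

In case (c), let $\theta>0$ be a regular value of $\omega|_{M_0}$ with $\theta\notin\omega(\partial M_0)$. The compact set $\{\omega\geq\theta\}$ is bounded by $\{\omega=\theta\}$ and some of the spheres $S_i$. The divergence theorem and \eqref{flux} give $\int_{\{\omega=\theta\}}N^{-4}|d\omega|=0$, so $\theta$ is not attained. The same holds for $\theta<0$. By Sard's theorem, the interval $\omega(M_0)$, whose closure contains $0$, is covered by $\omega(\partial M_0)$ up to a null set. As $n\leq L$, \eqref{bdry} gives
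\[
\sup_{M_0}|\omega|=o(1)\,N_*^2,\qquad N_*:=\max_{\partial M_0}N.
\]
If $N_*>1$, then $N^4+\omega^2$ attains its maximum on $\partial M_0$. At that point $N^4\geq N_*^4/2$, so $\nu(N^4+\omega^2)=4N^4\nu(U)+4\omega N^2\tau(\nu)>0$, which is impossible. Hence $N_*\leq1$ and $\sup_{M_0}|\omega|\to0$.

In all three cases, now fix $\eta\in(0,1)$ and consider $f:=\eta F\pm\omega$. It solves $\cL f=0$ and vanishes at infinity. If it had a negative minimum, this would be attained on $\partial M_0$. At that point $F<|\omega|/\eta=o(1)$, so $N^4\geq1/2$. Then
\[
\nu(f)=-\eta N^4\nu(U)+(\pm2-\eta\omega)N^2\tau(\nu)<0
\]
by \eqref{bdry}, a contradiction. Thus $|\omega|\leq\eta F$. A zero of $F$ on $\partial M_0$ is excluded by the same computation. An interior zero is excluded by the strong maximum principle and $m_i>0$.
\end{proof}

We will use the comparison function
\begin{align}\label{phi}
\phi:=F-\omega^2=(1+o(1))F=(1+o(1))\tfrac14(1-N^4)\qquad\text{on }M_0 .
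\end{align}
It satisfies $d\phi=-N^4dU-5\omega N^2\tau$ and $\cL\phi=-8N^4|\tau|^2$. On $\Omega:=\{\phi<1/5\}$ the lapse is bounded away from zero, so $\omega=o(1)N^2$ there. For $\beta\in\{0,\frac14\}$ it follows that
\begin{align}\label{super}
\Delta\phi-\beta\langle dU,d\phi\rangle=-(4-\beta)\big(N^4|dU|^2+5\omega N^2\langle dU,\tau\rangle\big)-8N^4|\tau|^2\leq0\quad\text{on }\Omega .
\end{align}
By \eqref{bdry}, we also have $\nu(\phi)<0$ on $\Omega\cap\partial M_0$.

\begin{lemma}\label{lem:lower}
On $M_0$ we have $\phi\geq c^{-1}\big(\ell+\dist(\cdot,\partial M_0)\big)^{-1}$.
\end{lemma}

\begin{proof}
Since $U<0$ on $\{|y|=3\}$, \eqref{near} gives $U\leq-\eps_i/2$ on $S_i$. So the compact set $E:=\{\phi\geq1/(4L\ell)\}$ contains $\partial M_0$. By Lemma \ref{lem:int}(iii) and \eqref{bdry}, $N|d\Phi|\leq c/\ell^2$ on $M_0$. Outside $E$ we have $N=1+o(1)$, and hence $|d\phi|\leq c/\ell^2$. Let $e:=\dist(\cdot,E)$. Then there is $\sigma=\sigma(L)>0$ such that $\phi\geq1/(8L\ell)$ on $\{e\leq\sigma\ell\}$.

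Shortest paths to $E$ stay in $M_0$, where $\Ric\geq0$. By Laplacian comparison, $1/e$ is weakly subharmonic on $M_0\setminus E$, while $\phi$ is superharmonic there by \eqref{super}. Both vanish at infinity. Hence $\phi\geq\sigma/(8Le)$ on $\{e\geq\sigma\ell\}$. The lemma follows because $e\leq\dist(\cdot,\partial M_0)$.
\end{proof}

\subsection*{Step 3: Every body lies in a potential well}
On $M_0$ define
\[
\rho_i:=\ell_i+\dist(\cdot,S_i),\qquad d_i:=\min_{\partial M_0\setminus S_i}\rho_i .
\]
The number $d_i$ is finite because $n\geq2$, and $d_i/\ell_i\to\infty$ by Lemma \ref{lem:near}. Let $Z_i$ be the union of $\{\rho_i<d_i/3\}$ and the region between $\Sigma_i$ and $S_i$. The sets $Z_i$ are pairwise disjoint.

If $-U_i/\eps_i\to\infty$, the potential of the other bodies is already visible at the scale $\ell_i$. The next proposition treats the remaining case.

\begin{Prop}\label{prop:well}
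Let $i=i_k$ be bodies for which $-U_i/\eps_i$ is bounded above. Along a subsequence, there are scales $\lambda\geq\ell_i$, and coordinates $y$ on parts of $Z_i$ whose ranges exhaust $\{0<|y|<1\}$ and whose coordinate spheres enclose $\Sigma_i$, such that with $\eps:=m_i/\lambda$,
\begin{align}\label{well}
\lambda^{-2}\gamma\to\delta,\qquad -\frac U\eps\to V:=\frac1{|y|}+h,\qquad \frac\tau\eps\to0 .
\end{align}
Here $h$ is harmonic on the unit ball and $h(0)>0$.
\end{Prop}

\begin{proof}
Since $U<0$ on $M_0$, \eqref{near} shows that $\liminf(-U_i/\eps_i)\geq0$. So we may assume that $-U_i/\eps_i\to a\geq0$. If $a>0$, take $\lambda=\ell_i$ and $h=a$.

From now on let $a=0$, and write $m,\rho,d$ for $m_i,\rho_i,d_i$. Then $N\to1$ on $S_i$. Thus $N_i$ and $m$ lie between two positive constants, and $F/\eps_i\to1/|y|$ on $\{|y|\geq1\}$ in the coordinates of Lemma \ref{lem:near}.

\medskip\noindent\emph{Choice of the scale.}
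Let $\lambda$ be the supremum of all $s\leq d/3$ with the following two properties. First, the normal exponential map of $S_i$ is a diffeomorphism from $S_i\times[0,s-\ell_i)$ onto $\{\rho<s\}$. Second, $F\leq2m/\rho$ on $\{\rho<s\}$. By Lemma \ref{lem:near}, $\lambda/\ell_i\to\infty$.

We claim that $|d\Phi|\leq cm/\rho^2$ on $\{\rho\leq\lambda\}$. For $\rho\leq2\ell_i$ this follows from \eqref{near}. For $\rho\geq2\ell_i$, apply Lemma \ref{lem:int}(ii) to $F$ and $F+\omega$ on a ball of radius $\rho/2$, which lies in $M_0$. Consequently the curvature is at most $cm^2/\rho^4$. Since $\int_{\ell_i}^\infty m^2\rho^{-3}d\rho=\eps_i^2/2\to0$ and the principal curvatures of $S_i$ are $(1+o(1))/\ell_i$, the Jacobi equation shows that there are no focal points with $\rho\leq\lambda$, and that
\begin{align}\label{polar}
\gamma=d\rho^2+(1+o(1))\,\rho^2g_{\mathbb S^2}\qquad\text{uniformly on }\{\rho<\lambda\}.
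\end{align}

\medskip\noindent\emph{The limit at scale $\lambda$.}
We may assume that $d/\lambda\to D\in[3,\infty]$. Let $0<\sigma<1<D'<D$. Integrating Lemma \ref{lem:int}(ii) along shortest paths to $S_i$ shows that $F/\eps$ is bounded on $\{\sigma\lambda\leq\rho\leq D'\lambda\}$. So the curvature of $\lambda^{-2}\gamma$ tends to zero on these sets. They do not collapse, because those paths join each point to the region \eqref{polar} within bounded distance.

A subsequence therefore converges to a connected flat manifold, in which the limit of $\{\rho<\lambda\}$ is a punctured Euclidean unit ball. Filling in the puncture $o$, we obtain a flat manifold $X$. It is the open ball of radius $D$ about $o$, and the smaller closed balls about $o$ are compact.

By Lemma \ref{lem:twist} and Schauder estimates, $\omega/\eps\to0$, while $F/\eps$, $\phi/\eps$ and $-U/\eps$ subconverge to a common harmonic function $V\geq0$ on $X\setminus\{o\}$. By B\^ocher's theorem and \eqref{flux}, $V=1/|y|+h$ on the unit ball, with $h$ harmonic. This gives \eqref{well}. It remains to prove that $h(0)>0$.

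\medskip\noindent\emph{The case $D=\infty$.}
Here $X$ is complete and flat, and it carries the non-constant positive superharmonic function $V$. Every complete flat $3$-manifold other than $\R^3$ has at most quadratic volume growth and is thus parabolic. Hence $X=\R^3$, and $h$ is a non-negative constant by Liouville's theorem.

Suppose $h=0$. Then $F<2m/\rho$ on $\{\rho=\lambda\}$, and $\lambda<d/3$. By maximality of $\lambda$, the nearest cut point of $S_i$ has $\rho=\lambda$. It is not a focal point, so two shortest geodesics from $S_i$ arrive there with opposite velocities. In the limit, two segments from the origin of $\R^3$ would arrive at one point with opposite velocities, which is absurd. Thus $h>0$.

\medskip\noindent\emph{The case $D<\infty$: separating off the body's own potential.}
Apply Lemma \ref{lem:lower} at the point with $\rho=D'\lambda$ on a shortest path from $S_i$ to the other spheres. Since $\ell/\lambda\to0$, we obtain a point of $X$ at distance $D'$ from $o$ where $V\geq c^{-1}(D-D')^{-1}$. Hence
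\begin{align}\label{unbounded}
V\text{ is unbounded on }X\setminus B_{1/2}(o).
\end{align}

Let $g_1:=N^{-1/2}\gamma$. This is the case $v=-1/8$ of \eqref{confR}, so $\Scal_{g_1}\geq0$. Let $w$ be the solution on $M_0$ of
\[
\Delta_{g_1}w=0,\qquad w=\phi\ \text{ on }S_i,\qquad \nu(w)=0\ \text{ on }S_j\ (j\neq i),\qquad w\to0\ \text{ at infinity}.
\]
By the maximum principle, $0<w\leq\max_{S_i}\phi=o(1)$. So $\{\phi<w\}\subset\Omega$. On this set $\phi-w$ is $g_1$-superharmonic, by \eqref{super} with $\beta=\frac14$, and $\nu(\phi-w)<0$ at its points on the $S_j$. Thus $\phi-w$ has no negative minimum, that is, $w\leq\phi$.

At the scale $\ell_i$, the functions $w/\eps_i$ subconverge to a harmonic function on $\{|y|\geq1\}$ that equals $1$ on the unit sphere and lies between $0$ and $1/|y|$. This function is $1/|y|$. So the conserved flux of $w$ through surfaces around $S_i$ is $-(4\pi+o(1))m$. At the scale $\lambda$, the functions $w/\eps$ therefore subconverge to a harmonic function $W$ on $X\setminus\{o\}$, with $0\leq W\leq V$ and $W=1/|y|+b$ on the unit ball, where $b$ is harmonic.

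By the maximum principle, $w\leq4\eps$ on $\{\rho\geq\lambda/2\}$. In view of \eqref{unbounded}, $V-W$ extends to a non-negative harmonic function on $X$ that is not identically zero. Hence $h(0)>b(0)$.

\medskip\noindent\emph{The case $D<\infty$: proof that $b(0)\geq0$.}
Suppose $b(0)<0$. The metric
\[
g_-:=(w+\eps^2)^4g_1
\]
on $M_0$ has non-negative scalar curvature. We cut it along spheres of three kinds.

Near the body $i$, we have $\eps^{-4}\lambda^{-2}g_-\to W^4\delta$. In the inverted coordinates $z=y/|y|^2$, the limit is $\big(1+b(0)/|z|+O(|z|^{-2})\big)^4\delta$, with the corresponding decay of all derivatives. Let $s\to\infty$ sufficiently slowly with $k$. Then Lemma \ref{lem:sphere} applies, after rescaling, on $\{s/2<|z|<2s\}$ with $\mu=2b(0)/s<0$. We obtain a sphere $T_i\subset Z_i\cap M_0$ with $K>0$ and $H>H_0$, where $H$ refers to the normal pointing \emph{towards} the body. Discard the region that $T_i$ encloses, and attach the \emph{exterior} of the corresponding convex body in $\R^3$.

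Near a body $j\neq i$, the function $w$ is almost constant. Indeed, in the coordinates $x$ on $\cA_j\cap M_0$ it is a positive solution of a uniformly elliptic equation in divergence form. Let $c\ell\leq s\leq C/2$. By the Neumann condition, the extrema of $w$ on $\{|x|\leq s\}\cap M_0$ are attained on $\{|x|=s\}$. Moser's Harnack inequality on these spheres \cite[Theorem 8.20]{GT} shows that the maximum is at most $c$ times the minimum, and that the oscillation decreases by a fixed factor when $s$ is halved. So in the coordinates of Lemma \ref{lem:near}, on compact subsets of $\{|y|>1\}$, the relative oscillation of $w+\eps^2$ is $O((\ell/C)^\alpha)=o(\eps_j)$ for some $\alpha>0$. Schauder estimates give the same bound for the derivatives of $\log(w+\eps^2)$. By \eqref{confRic} and \eqref{near},
\[
\eps_j^{-1}\Ric_{g_-}\to-\tfrac14\nabla^2|y|^{-1}.
\]
Lemma \ref{lem:sphere}, applied after rescaling near $\{|y|=3\}$, gives a sphere $T_j\subset Z_j\cap M_0$ with $K>0$ and $H<H_0$. Replace the region it encloses by the corresponding convex body.

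Finally, in the end of $M$, the metric $\eps^{-8}g_-$ is $\delta+o_2(1)$ as $|x|\to\infty$ for fixed $k$. So a sufficiently large coordinate sphere has $K>0$ and $H>0$. Replace its \emph{outside} by the corresponding convex body.

The resulting manifold satisfies the hypotheses of Theorem \ref{thm:PMT}, but its only end is Euclidean and has zero mass. This contradiction shows that $b(0)\geq0$, and hence $h(0)>0$.
\end{proof}

\subsection*{Step 4: A conformal metric of zero mass and the positive mass theorem}
Choose a smooth function $\chi:\R\to\R$ with $0\leq\chi'\leq1$, $\chi\geq-\frac18$, and $\chi(s)=s$ for $s\geq-\frac1{16}$. Set
\[
v(U):=\chi\big(\tfrac12\tanh\tfrac U2\big),\qquad u(U):=\exp\int_0^Uv,\qquad g_+:=u(U)^4\gamma .
\]
For small $|U|$ we have $u=\cosh(U/2)$, and then $g_+=\big(\frac{1+N}{2}\big)^4g$ is the metric of \cite{BM}. The truncation $\chi$ takes care of the twist in strong fields. We have
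\[
v'+v^2\leq\tfrac14\cosh^{-2}\tfrac U2+\tfrac14\tanh^2\tfrac U2=\tfrac14,\qquad v\geq-\tfrac18,
\]
so $\Scal_{g_+}\geq0$ on $M$ by \eqref{confR}.

The metric $g_+$ is asymptotically flat of order $q$. Since $v(U)=O(|x|^{-q})$, \eqref{confRic} gives $\Ric_{g_+}=O(|x|^{-2-2q})$. The ADM mass is the limit of $-\frac1{8\pi}\int(\Ric_{g_+}-\frac12\Scal_{g_+}g_+)(x,\nu)$ over large coordinate spheres \cite{MT}. As $q>1/2$, the mass of $g_+$ is zero.

\medskip\noindent\emph{Every $Z_i$ contains a sphere enclosing $\Sigma_i$ on which $K>0$ and $H<H_0$ with respect to $g_+$.}
After passing to a subsequence, there are two cases.

Suppose first that $-U_i/\eps_i\to\infty$. Since $-v(U)\geq c^{-1}\min\{1,|U|\}$ for $U<0$, the number $\mu:=-2v(U_i)\eps_i$ is positive and $\eps_i^2=o(\mu)$. All derivatives of $v$ are bounded. So \eqref{confRic} and \eqref{near} give
\[
\Ric_{g_+}=-2v(U_i)\nabla^2U+O(\eps_i^2)=-\mu\nabla^2|y|^{-1}+o(\mu).
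\]
A constant multiple of $g_+$ converges to $\delta$, and Lemma \ref{lem:sphere} provides the sphere.

Suppose next that $-U_i/\eps_i$ is bounded above, and use Proposition \ref{prop:well}. Since $v(U)=U/4+O(U^3)$, \eqref{confRic} and \eqref{well} give $\lambda^{-2}g_+\to\delta$ and
\[
\eps^{-2}\Ric_{g_+}\to\tfrac12\big(-V\nabla^2V+3\,dV\otimes dV-|dV|^2\delta\big).
\]
The right hand side vanishes for the function $1/|y|$. For $V=1/|y|+h$ it therefore equals
\[
-\tfrac12h(0)\nabla^2|y|^{-1}+O(|y|^{-2})\qquad\text{as }y\to0,
\]
with the corresponding bounds on all derivatives of the remainder. Let $s\to0$ sufficiently slowly with $k$. Then Lemma \ref{lem:sphere} applies, after rescaling, on $\{s/2<|y|<2s\}$ with $\mu=\eps^2h(0)/(2s)>0$. This proves the claim.

\medskip
For large $k$ we thus have disjoint spheres with $K>0$ and $H<H_0$ around all the bodies. Replace the regions they enclose in $(M,g_+)$ by the corresponding Euclidean convex bodies. The resulting manifold satisfies the hypotheses of Theorem \ref{thm:PMT} and has zero mass. This contradiction proves Theorem \ref{thm:main}.\qed

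\section{The static $n$-body problem for bodies with approximate photon spheres}\label{sec:photon}
The very compact bodies of \cite{CG} are bounded by photon spheres. Such a sphere carries exactly the geometry of the surface $\{r=3\mu\}$ in a Schwarzschild spacetime of some mass $\mu$, where $r$ is now the area radius. One expects the tidal fields of other bodies to perturb this geometry, so it is natural to ask for it only approximately.

We say that the bodies of a static vacuum exterior are surrounded by \emph{$(L,\eta)$-approximate photon spheres} if the following holds. The $\Sigma_i$ have pairwise disjoint collars, identified with the regions $\{3\mu_i\leq r\leq(3+L^{-1})\mu_i\}$ of Schwarzschild solutions $(\overline g_i,\overline N_i)$ of masses $\mu_i>0$, with $\Sigma_i=\{r=3\mu_i\}$. On these collars, for some constants $\kappa_i>0$,
\[
|g-\overline g_i|_{\overline g_i}<\eta,\qquad \Big|\frac{N}{\kappa_i\overline N_i}-1\Big|<\eta .
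\]
Finally, $\max_i\mu_i\leq L\min_i\mu_i$. Nothing is assumed about the number of bodies or their distances.

\begin{theorem}\label{thm:photon}
For every $L\geq1$ there is $\eta>0$ such that there is no static vacuum exterior of $n\geq2$ bodies that are surrounded by $(L,\eta)$-approximate photon spheres.
\end{theorem}

\begin{proof}
Suppose there is a sequence of such exteriors with $\eta\to0$, scaled so that $1\leq\mu_j\leq L$. By Lemma \ref{lem:int}(i), the interiors of the collars become smoothly close to the Schwarzschild collars in suitable coordinates. Let $S_j'$ be the sphere corresponding to $r=r_j:=(3+\frac1{2L})\mu_j$, and let $M'$ be the region outside these spheres.

By Lemma \ref{lem:int}(iii), $|dU|_g\leq c$ on $M'$. Together with the assumptions on the collars, this shows that every $p\in M'$ is the center of a $g$-ball of fixed radius which avoids $\partial M$ and on which $N$ is comparable to $N(p)$. So Lemma \ref{lem:int}(i) bounds the curvature of $g$ and all its derivatives on $M'$. Select a body $i=i_k$. Based at $S_i'$, the triples $(M',g,N/\kappa_i)$ subconverge to a connected static vacuum solution $Y$ that is complete up to its boundary. Each boundary component has an exact Schwarzschild collar. We keep writing $\mu_i$ and $r_i$ for the limits of these numbers.

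Follow the normal geodesics from the limit of $S_i'$. Static vacuum solutions are analytic \cite{MzH1}. So, as long as these geodesics remain in the interior of $Y$, the solution pulled back by the normal exponential map is Schwarzschild of mass $\mu_i$. There the invariant
\[
I:=\frac{\sqrt6\,|dU|_g^2}{|\Ric_g|_g}=\frac{\mu_i}{r-2\mu_i}
\]
is strictly decreasing in $r$. But $I$ has the same value on all components of $\partial Y$, so the geodesics never return to $\partial Y$. We obtain a local isometry from the Schwarzschild region $\{r\geq r_i\}$ to $Y$. It is injective, since $I$ determines $r$ and the geodesics are gradient lines of $I$. Its image is open, and it is closed because $I\to0$ as $r\to\infty$ while the distance from the boundary along these geodesics is a function of $I$ tending to infinity. Hence $Y$ is this Schwarzschild region.

It follows that the $g$-distances between the spheres $S_j'$ tend to infinity. It also follows that, for every fixed $C$ and all large $k$, each $S_j'$ has a collar in $M'$ that is arbitrarily close to the Schwarzschild region $\{r_j\leq r\leq Cr_j\}$. In coordinates with $|x|=r/r_j$, these collars show that the bodies bounded by the $S_j'$ are $(8L,C)$-separated. For $C=C(8L)$ this contradicts Theorem \ref{thm:main}(a).
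\end{proof}

\begin{thebibliography}{99}
\bibitem{Anderson} M.~T. Anderson, \emph{On stationary vacuum solutions to the Einstein equations}, Ann. Henri Poincar\'e \textbf{1} (2000), 977--994.
\bibitem{AS} L. Andersson and B.~G. Schmidt, \emph{Static self-gravitating many-body systems in Einstein gravity}, Class. Quantum Grav. \textbf{26} (2009), 165007.
\bibitem{Beig} R. Beig, \emph{The stationary $n$-body problem in general relativity}, arXiv:1004.4073.
\bibitem{BGS} R. Beig, G.~W. Gibbons, and R.~M. Schoen, \emph{Gravitating opposites attract}, Class. Quantum Grav. \textbf{26} (2009), 225013.
\bibitem{BS} R. Beig and R.~M. Schoen, \emph{On static $n$-body configurations in relativity}, Class. Quantum Grav. \textbf{26} (2009), 075014.
\bibitem{BM} G.~L. Bunting and A.~K.~M. Masood-ul-Alam, \emph{Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time}, Gen. Relativity Gravitation \textbf{19} (1987), 147--154.
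\bibitem{CG} C. Cederbaum and G.~J. Galloway, \emph{Uniqueness of photon spheres via positive mass rigidity}, Comm. Anal. Geom. \textbf{25} (2017), 303--320.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{HH} Q. Han and J.-X. Hong, \emph{Isometric embedding of Riemannian manifolds in Euclidean spaces}, Amer. Math. Soc., 2006.
\bibitem{HKWX} Q. Han, M. Khuri, G. Weinstein, and J. Xiong, \emph{Kerr black hole uniqueness}, arXiv:2608.23325.
\bibitem{HLLZ} Y. Huang, J. Li, J. Li, and X.-P. Zhu, \emph{The uniqueness of smooth stationary black holes}, arXiv:2611.16853.
\bibitem{HLZ} Y. Huang, J. Li, and X.-P. Zhu, \emph{Nonexistence of multiple black holes in stationary analytic vacuum spacetimes}, arXiv:2611.03766.
\bibitem{KN} D. Korotkin and H. Nicolai, \emph{A periodic analog of the Schwarzschild solution}, arXiv:gr-qc/9403029.
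\bibitem{LL} D.~A. Lee and P.~G. LeFloch, \emph{The positive mass theorem for manifolds with distributional curvature}, Comm. Math. Phys. \textbf{339} (2015), 99--120.
\bibitem{LSW} W. Littman, G. Stampacchia, and H.~F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 43--77.
\bibitem{MuA} A.~K.~M. Masood-ul-Alam, \emph{Proof that static stellar models are spherical}, Gen. Relativity Gravitation \textbf{39} (2007), 55--85.
\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.
\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. \textbf{144} (2016), 753--761.
\bibitem{MzH1} H. M\"uller zum Hagen, \emph{On the analyticity of static vacuum solutions of Einstein's equations}, Proc. Cambridge Philos. Soc. \textbf{67} (1970), 415--421.
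\bibitem{MzH2} H. M\"uller zum Hagen, \emph{The static two body problem}, Proc. Cambridge Philos. Soc. \textbf{75} (1974), 249--260.
\bibitem{Myers} R.~C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D \textbf{35} (1987), 455--466.
\bibitem{Schoen} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.
\bibitem{Simon} W. Simon, \emph{Criteria for (in)finite extent of static perfect fluids}, arXiv:gr-qc/0204037.
\bibitem{Exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, and E. Herlt, \emph{Exact solutions of Einstein's field equations}, 2nd ed., Cambridge University Press, 2003.
\bibitem{WY} W.~W. Wong and P. Yu, \emph{Non-existence of multiple-black-hole solutions close to Kerr--Newman}, Comm. Math. Phys. \textbf{325} (2014), 965--996.
\end{thebibliography}
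\end{document}
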